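# Superconvergence of two-point flux finite volume methods on unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-point flux approximation of a diffusion problem on a convex polytope is second-order accurate at the cell points on all Voronoi meshes and all circumcentric meshes. The result holds in every dimension and needs no shape regularity. For general admissible meshes we give a necessary and sufficient condition for second-order accuracy in terms of a scalar potential of the mesh. Second-order eigenvalue estimates, a superconvergent recovered gradient and an asymptotically exact error estimator follow.

**Keywords.** Finite volume method, two-point flux approximation, Voronoi mesh, Delaunay mesh, superconvergence, postprocessing

## 1 Introduction

Let $u$ be the pressure in an isotropic porous medium with permeability $a$ that fills a convex polytope $\Omega\subset\mathbb R^d$. Given a source $f$ and boundary data $u_D$, it solves

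$$
\mathcal Lu:=-\operatorname{div}(a\nabla u)=f\ \text{ in }\Omega,\qquad u=u_D\ \text{ on }\partial\Omega. \tag{1.1}
$$

The two-point flux approximation (TPFA) attaches one unknown $u_K$ to a point $x_K$ of each cell $K$ and computes each flux from two neighbouring unknowns. It is the basic scheme of reservoir and semiconductor simulation. Its classical error estimates are of first order [8, 10]. Computations on unstructured meshes usually show second order for $u(x_K)-u_K$, and proving this has been a long-standing conjecture [6, 7].

Second order is known on tensor-product grids [9, 18]. In the plane, the Voronoi scheme shares its matrix with linear finite elements and can be analysed as a box method [4, 13]. The closest results are also two-dimensional. Omnes [16] proved second order for a function reconstructed from the solutions on a triangulation and on its Voronoi dual. Droniou and Nataraj [7] proved it at the circumcentres of three structured families of acute triangulations, which they describe as a partial answer to the conjecture. In higher dimensions, the theory of discrete exterior calculus gives first order in general and higher order under symmetry assumptions [12, 17]. The planar arguments rely on equivalences with other schemes that fail in three dimensions. We know of no second-order estimate for general tetrahedral or polyhedral meshes.

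In this work we settle the conjecture for (1.1) in all dimensions. On an admissible mesh, the offset $x-x_K$ is the gradient of a continuous function $\psi$. For $d\le3$ our main estimate reads

$$
\Big(\sum_K|K|\,|u(x_K)-u_K|^2\Big)^{1/2}\le C\big(h^2+\|\psi\|_{L^\infty}\big)\big(\|f\|_{H^1}+\|u_D\|_{C^2}\big),
$$

and a version without point values holds for every $d$. The constant depends only on $\Omega$ and $a$, so slivers, tiny faces and arbitrary aspect ratios are allowed. On Voronoi and circumcentric meshes, $\|\psi\|_{L^\infty}\le h^2/2$. Other admissible meshes can lose an order, and we characterize exactly the families that do not.

The approach comes from Li's analysis of plate bending [15]. There, the part of an affine field that is invisible to the degrees of freedom is written as a derivative of edge bubbles. Their coefficients depend only on the edge, so the local potentials join continuously [15, Lemmas 4.1 and 4.2]. On a simplicial mesh with circumcentres, our $\psi$ is such a sum of edge bubbles. We also follow [15] in comparing with a conforming reconstruction and in using polynomial preserving least-squares fits on patches, which go back to [19]. Here the fits are what removes shape regularity. The existence of $\psi$ is a form of the classical lifting of orthogonal complexes to convex polyhedra [2].

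Section 2 describes the meshes and the scheme. Section 3 proves the superconvergence theorem and its converse. Section 4 treats recovery and a posteriori estimation, and Section 5 computes $\psi$ for the standard mesh families.

## 2 Model problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex polytope. We assume that $a\in C^{1,1}(\overline\Omega)$ is positive, $f\in L^2(\Omega)$ and $u_D\in C^2(\mathbb R^d)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, $\|\cdot\|_\omega$ for the $L^2(\omega)$ norm, and $\|\cdot\|_k$ for the $H^k(\Omega)$ norm. For functions on $\mathbb R^d$, the $C^k$ norm is taken over the unit neighbourhood of $\Omega$. Constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $\Omega$ and $a$ unless stated otherwise.

Set $W=H^2(\Omega)\cap H_0^1(\Omega)$. By convexity, $\mathcal L:W\to L^2(\Omega)$ is an isomorphism [11, Theorem 3.2.1.2]. Hence $u_0:=u-u_D\in W$ and

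$$
\|u_0\|_2\lesssim M:=\|f\|+\|u_D\|_{C^2}.
$$

### 2.1 Admissible meshes

Let $\mathcal T_h$ be a finite partition of $\Omega$ into convex polytopes $K$, each with a point $x_K\in\overline\Omega$. We do not require $x_K\in K$. A face $\sigma$ is a set of positive $(d-1)$-measure of the form $\overline K\cap\overline L$, or $\overline K\cap F$ with $F$ a facet of $\Omega$.

For each face we fix an adjacent cell $K$ and let $n_\sigma$ be the unit normal pointing out of $K$. On an interior face we put $y_\sigma=x_L$. On a boundary face, $y_\sigma$ is the orthogonal projection of $x_K$ onto the hyperplane of $F$. The mesh is *admissible* if

$$
y_\sigma-x_K=\ell_\sigma n_\sigma,\qquad \ell_\sigma>0, \tag{2.1}
$$

on every interior face. On boundary faces the same identity holds automatically with $\ell_\sigma\ge0$. This is our only assumption on the mesh.

Define

$$
X(x)=x-x_K\quad(x\in K),\qquad h=\|X\|_{L^\infty(\Omega)}.
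$$

Every point of $\sigma$ is within distance $h$ of both $x_K$ and $y_\sigma$. Throughout, $h\le h_0$ for a small $h_0$ depending only on $\Omega$.

**Lemma 2.1.** *There is a unique Lipschitz function $\psi$ with mean zero and $\nabla\psi=X$. Moreover, for every ball $B$ of radius $3h$ and every $v\in H^1(\Omega)$,*

$$
\sum_{\sigma\subset B}\ell_\sigma|\sigma|\lesssim h^d,\qquad \sum_\sigma\ell_\sigma\|v\|_\sigma^2\lesssim\|v\|^2+h^2\|\nabla v\|^2. \tag{2.2}
$$

*Proof.* Inside each cell $\nabla X$ is the identity matrix. Across an interior face, $X$ jumps by $-\ell_\sigma n_\sigma$. The distributional gradient of $X$ is therefore symmetric, and $X$ has a potential on the convex set $\Omega$.

For $G\in W^{1,1}(\Omega)$, (2.1) and the divergence theorem give

$$
\sum_\sigma\ell_\sigma\int_\sigma G=\sum_K\int_{\partial K}G\,X\cdot n=\int_\Omega(dG+X\cdot\nabla G).
$$

Take for $G$ a nonnegative cut-off function for $B$, and then $G=v^2$. ∎

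We call $\psi$ the *mesh potential*.

### 2.2 TPFA method

Let $V_h$ be the space of piecewise constants that vanish on all cells with $x_K\in\partial\Omega$. This covers both cell-centred and vertex-centred meshes. For $\phi\in V_h$ put $\delta_\sigma\phi=\phi_L-\phi_K$, with $\phi_L:=0$ on boundary faces. If $\ell_\sigma=0$, then $\delta_\sigma\phi=0$, and such faces are omitted from sums that contain $1/\ell_\sigma$. With $a_\sigma$ the mean of $a$ on $\sigma$, define

$$
a_h(\phi,\phi')=\sum_\sigma\frac{|\sigma|a_\sigma}{\ell_\sigma}\,\delta_\sigma\phi\,\delta_\sigma\phi',\qquad |\phi|_{1,h}^2=\sum_\sigma\frac{|\sigma|}{\ell_\sigma}(\delta_\sigma\phi)^2 .
$$

For a continuous function $v$, let $I_hv$ equal $v(x_K)$ on $K$. The TPFA solution is the function $u_h\in I_hu_D+V_h$ with

$$
\sum_\sigma\frac{|\sigma|a_\sigma}{\ell_\sigma}\,\delta^D_\sigma u_h\,\delta_\sigma\phi=(f,\phi)\qquad\forall\phi\in V_h. \tag{2.3}
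$$

Here $\delta_\sigma^Du_h=u_L-u_K$, with $u_L:=u_D(y_\sigma)$ on boundary faces.

The next lemma includes the discrete Poincaré inequality, so (2.3) is uniquely solvable. Its first step is the translation estimate of [8], which we repeat because $x_K$ may lie outside $K$.

**Lemma 2.2.** *For $r\in L^2(\Omega)$ and $\phi\in V_h$,*

$$
|(r,\phi)|\lesssim\big(\|r\|_{-1}+h\|r\|\big)\,|\phi|_{1,h}.
$$

*Proof.* Extend $\phi$ by zero. Fix $\eta\ne0$ and put $c_\sigma=|n_\sigma\cdot\eta|/|\eta|$. For almost every $x$, the sum of $\ell_\sigma c_\sigma$ over the faces crossed by $[x,x+\eta]$ telescopes by (2.1), and it is at most $|\eta|+2h$. Hence

$$
|\phi(x+\eta)-\phi(x)|^2\le(|\eta|+2h)\sum_{\sigma\text{ crossed}}\frac{(\delta_\sigma\phi)^2}{\ell_\sigma c_\sigma}.
$$

A given face is crossed for a set of points $x$ of measure $|\sigma||\eta|c_\sigma$. Integration yields

$$
\|\phi(\cdot+\eta)-\phi\|_{\mathbb R^d}^2\le|\eta|(|\eta|+2h)\,|\phi|_{1,h}^2. \tag{2.4}
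$$

Let $\phi'$ be a mollification of $\phi$ at scale $h$. By (2.4), $\|\phi-\phi'\|+h\|\nabla\phi'\|\lesssim h|\phi|_{1,h}$.

A point of $\Omega$ at distance less than $h$ from $\partial\Omega$ leaves $\overline\Omega$ when translated by $h$ along a suitable facet normal. So (2.4) also bounds the $L^2$ norm of $\phi$ on this boundary layer by $Ch|\phi|_{1,h}$. Consequently $\phi''=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/h\}\,\phi'$ belongs to $H_0^1(\Omega)$ and satisfies

$$
\|\phi-\phi''\|+h\|\nabla\phi''\|\lesssim h|\phi|_{1,h}.
$$

Now write $(r,\phi)=(r,\phi'')+(r,\phi-\phi'')$. ∎

## 3 A priori error estimation in $L^2$

On degenerate cells, point values of an $H^2$ function cannot be controlled cell by cell. We therefore replace such functions by smooth reconstructions on patches of size $h$.

For $H>0$, let $\mathcal Z_H$ be a maximal $H$-separated subset of $\overline\Omega$. The balls $B(z,H)$, $z\in\mathcal Z_H$, cover $\overline\Omega$, and their dilates by any fixed factor have bounded overlap. Choose smooth functions $\chi_z$ supported in $B(z,5H)$ with $|D^j\chi_z|\lesssim H^{-j}$ for $j\le2$ and $\sum_z\chi_z=1$ on $\bigcup_zB(z,4H)$.

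In this section $H=h$. Each cell together with its point, and each face together with $x_K$ and $y_\sigma$, lies in some ball $B(z,3h)$. For $v\in C^2(\mathbb R^d)$ define

$$
|v|_{2,h}^2=h^d\sum_{z\in\mathcal Z_h}\ \sup_{B(z,3h)}|D^2v|^2 .
$$

Given $w\in W$, let $p_z$ be its least-squares fit on $\omega_z=\Omega\cap B(z,7h)$ among the affine functions that vanish on every facet meeting $B(z,6h)$. Set

$$
R_hw=\sum_z\chi_zp_z .
$$

**Lemma 3.1.** *The function $R_hw$ is smooth on $\mathbb R^d$. For each facet $F$, it vanishes at all points of the hyperplane of $F$ within distance $h$ of $F$. Moreover,*

$$
\|w-R_hw\|+h\|\nabla(w-R_hw)\|+h^2|R_hw|_{2,h}\lesssim h^2\|w\|_2. \tag{3.1}
$$

*If $d\le3$, then also $\|I_h(w-R_hw)\|\lesssim h^2\|w\|_2$.*

*Proof.* The first two claims follow from the construction.

The set $\omega_z$ is convex and contains a ball of radius comparable to $h$. The Bramble–Hilbert lemma gives an affine $q$ with

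$$
\|w-q\|_{\omega_z}+h\|\nabla(w-q)\|_{\omega_z}\lesssim h^2\|D^2w\|_{\omega_z}.
$$

Put $\epsilon_z=h^{2-d/2}\|D^2w\|_{\omega_z}$. If a facet $F$ meets $B(z,6h)$, then $F\cap B(z,7h)$ contains a $(d-1)$-ball of radius comparable to $h$. Since $w=0$ there, the trace inequality gives $|q|+h|\nabla_Fq|\lesssim\epsilon_z$ on that ball.

If exactly one facet occurs, subtract from $q$ its composition with the orthogonal projection onto the hyperplane of $F$. If two facets occur, they are not parallel because $h\le h_0$. Then $|q|+h|\nabla q|\lesssim\epsilon_z$ on $\omega_z$, and we replace $q$ by zero. In both cases the new function satisfies the constraints and the same approximation bound. By minimality and an inverse inequality, so does $p_z$.

The first two terms of (3.1) are now estimated from $w-R_hw=\sum_z\chi_z(w-p_z)$. On $B(z,3h)$ we have

$$
D^2R_hw=\sum_{|z'-z|<8h}D^2\big(\chi_{z'}(p_{z'}-p_z)\big).
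$$

The set $\omega_z\cap\omega_{z'}$ contains a ball of radius comparable to $h$. Therefore $|p_{z'}-p_z|+h|\nabla(p_{z'}-p_z)|\lesssim\epsilon_z+\epsilon_{z'}$ on $B(z,3h)$, and summation bounds the third term.

For $d\le3$, the Sobolev embedding gives $\sup_{\omega_z}|w-p_z|\lesssim\epsilon_z$. The cells contained in one ball $B(z,3h)$ have total volume $O(h^d)$, which proves the last claim. ∎

### 3.1 First-order estimates

For $v\in C^2(\mathbb R^d)$ put $\delta_\sigma v=v(y_\sigma)-v(x_K)$. We introduce the Taylor remainder and the flux defect

$$
T_yv(x)=v(y)-v(x)-\nabla v(x)\cdot(y-x),\qquad \rho_v(x)=\frac{\delta_\sigma v}{\ell_\sigma}-\partial_{n_\sigma}v(x)\quad(x\in\sigma).
$$

Let $Tv$ equal $T_{x_K}v$ on $K$. Taylor's theorem and (2.2) give

$$
I_hv=v-X\cdot\nabla v+Tv,\qquad\|Tv\|\lesssim h^2|v|_{2,h},\qquad\sum_\sigma\ell_\sigma\|\rho_v\|_\sigma^2\lesssim h^2|v|_{2,h}^2. \tag{3.2}
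$$

By the divergence theorem on each cell, every $\phi\in V_h$ satisfies

$$
\sum_\sigma\frac{|\sigma|a_\sigma}{\ell_\sigma}\,\delta_\sigma v\,\delta_\sigma\phi=(\mathcal Lv,\phi)+C_h(v,\phi),\qquad C_h(v,\phi):=\sum_\sigma\delta_\sigma\phi\int_\sigma a\rho_v. \tag{3.3}
$$

It follows from (3.2) that

$$
|C_h(v,\phi)|\lesssim h\,|v|_{2,h}\,|\phi|_{1,h}. \tag{3.4}
$$

Define

$$
\tilde u=u_D+R_hu_0,\qquad e_h=I_h\tilde u-u_h,\qquad r=\mathcal L(\tilde u-u).
$$

By Lemma 3.1, $e_h\in V_h$ and $\delta_\sigma e_h=\delta_\sigma\tilde u-\delta_\sigma^Du_h$. The same lemma gives

$$
\|\tilde u\|_2+|\tilde u|_{2,h}\lesssim M,\qquad \|r\|_{-1}+h\|r\|\lesssim hM.
$$

Subtracting (2.3) from (3.3), we obtain the error equation

$$
a_h(e_h,\phi)=C_h(\tilde u,\phi)+(r,\phi)\qquad\forall\phi\in V_h. \tag{3.5}
$$

**Lemma 3.2.** *We have*

$$
|e_h|_{1,h}+\|u-u_h\|\lesssim hM,\qquad\|u-X\cdot\nabla u-I_h\tilde u\|\lesssim h^2M.
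$$

*Proof.* The second estimate follows from (3.1) and (3.2). Taking $\phi=e_h$ in (3.5) and using (3.4) and Lemma 2.2 bounds $|e_h|_{1,h}$. Lemma 2.2 also gives $\|e_h\|\lesssim|e_h|_{1,h}$, and the triangle inequality then bounds $\|u-u_h\|$. ∎

### 3.2 Superconvergence at the cell points

The next lemma isolates the first-order part of the error. The mesh enters that part through $X$.

**Lemma 3.3.** *Let $w\in W$ and $\tilde w=R_hw$. Then*

$$
(e_h,\mathcal Lw)=-\int_\Omega a\,X\cdot D^2\tilde u\,\nabla\tilde w+\int_\Omega a\,\Delta(\tilde u-u)\,X\cdot\nabla\tilde w+O\big(h^2M\|w\|_2\big).
$$

*Proof.* We write $\approx$ for equality up to $O(h^2M\|w\|_2)$. By Lemma 3.1, $I_h\tilde w\in V_h$ and $\delta_\sigma I_h\tilde w=\delta_\sigma\tilde w$. Lemmas 2.2, 3.1 and 3.2 give $(e_h,\mathcal Lw)\approx(e_h,\mathcal L\tilde w)$. Using (3.3) and (3.4) with $v=\tilde w$, and then (3.5), we find

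$$
(e_h,\mathcal Lw)\approx a_h(e_h,I_h\tilde w)=C_h(\tilde u,I_h\tilde w)+(r,I_h\tilde w). \tag{3.6}
$$

At each point of a face $\sigma$,

$$
\delta_\sigma\tilde w=\ell_\sigma(\partial_{n_\sigma}\tilde w+\rho_{\tilde w}),\qquad \ell_\sigma\rho_{\tilde u}=T_{y_\sigma}\tilde u-T_{x_K}\tilde u .
$$

The products $\rho_{\tilde u}\rho_{\tilde w}$ contribute $O(h^2M\|w\|_2)$ by (3.2). Faces with $\ell_\sigma=0$ may be added to the sum, since $y_\sigma=x_K$ on them. Thus

$$
\begin{aligned}
C_h(\tilde u,I_h\tilde w)&\approx\sum_\sigma\int_\sigma a\,(T_{y_\sigma}\tilde u-T_{x_K}\tilde u)\,\partial_{n_\sigma}\tilde w\\
&=-\sum_K\int_{\partial K}a\,T_{x_K}\tilde u\,\partial_n\tilde w+\sum_{\sigma\subset\partial\Omega}\int_\sigma a\,T_{y_\sigma}\tilde u\,\partial_n\tilde w .
\end{aligned}
$$

If $x\in\sigma\subset\partial\Omega$, then $\tilde u=u_D$ on the segment $[x,y_\sigma]$. So $|T_{y_\sigma}\tilde u|\lesssim h^2\|u_D\|_{C^2}$, and the last sum is $\approx0$ by the trace theorem.

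On $K$ we have $\nabla(T_{x_K}\tilde u)=D^2\tilde u\,X$. The divergence theorem and (3.2) give

$$
C_h(\tilde u,I_h\tilde w)\approx-\int_\Omega a\,X\cdot D^2\tilde u\,\nabla\tilde w+(T\tilde u,\mathcal L\tilde w)\approx-\int_\Omega a\,X\cdot D^2\tilde u\,\nabla\tilde w .
$$

For the last term of (3.6), (3.2) gives $(r,I_h\tilde w)\approx(r,\tilde w)-(r,X\cdot\nabla\tilde w)$. Both $\tilde u-u$ and $\tilde w$ lie in $W$, so $(r,\tilde w)=(\tilde u-u,\mathcal L\tilde w)\approx0$. Finally,

$$
r=-a\Delta(\tilde u-u)-\nabla a\cdot\nabla(\tilde u-u).
$$

The second summand has norm $O(hM)$, and $|X|\le h$. The claim follows. ∎

We can now prove the main result.

**Theorem 3.1.** *Let $f\in H^1(\Omega)$. On every admissible mesh,*

$$
\|u-X\cdot\nabla u-u_h\|\lesssim\big(h^2+\|\psi\|_{L^\infty}\big)\big(\|f\|_1+\|u_D\|_{C^2}\big). \tag{3.7}
$$

*If $d\le3$, the same bound holds for $\|I_hu-u_h\|$.*

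*Proof.* Let $w\in W$ solve $\mathcal Lw=e_h$, so that $\|\tilde w\|_2\lesssim\|w\|_2\lesssim\|e_h\|$. Put

$$
Z=\Delta\tilde u\,\nabla\tilde w-D^2\tilde u\,\nabla\tilde w,\qquad b=-a\Delta u=f+\nabla a\cdot\nabla u\in H^1(\Omega).
$$

Since $X=\nabla\psi$, Lemma 3.3 becomes

$$
\|e_h\|^2=\int_\Omega a\nabla\psi\cdot Z+\int_\Omega b\,\nabla\psi\cdot\nabla\tilde w+O\big(h^2M\|e_h\|\big). \tag{3.8}
$$

The third derivatives of $\tilde u$ cancel in the divergence of $Z$:

$$
\operatorname{div}Z=\Delta\tilde u\,\Delta\tilde w-D^2\tilde u:D^2\tilde w .
$$

On a facet $F$, the gradient of $\tilde w$ is normal and $\tilde u=u_D$. Hence

$$
Z\cdot n=(\Delta\tilde u-\partial_n^2\tilde u)\,\partial_n\tilde w=\Delta_Fu_D\,\partial_n\tilde w,
$$

where $\Delta_F$ is the tangential Laplacian. Integration by parts gives

$$
\int_\Omega a\nabla\psi\cdot Z=-\int_\Omega\psi\,(a\operatorname{div}Z+\nabla a\cdot Z)+\sum_F\int_Fa\,\psi\,\Delta_Fu_D\,\partial_n\tilde w .
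$$

This identity is clear for smooth $u_D$ and extends to $u_D\in C^2$ by approximation. Its right-hand side is $O(\|\psi\|_{L^\infty}M\|e_h\|)$.

In the same way,

$$
\int_\Omega b\,\nabla\psi\cdot\nabla\tilde w=-\int_\Omega\psi\operatorname{div}(b\nabla\tilde w)+\int_{\partial\Omega}\psi\,b\,\partial_n\tilde w=O\big(\|\psi\|_{L^\infty}\|b\|_1\|e_h\|\big).
$$

Since $\|b\|_1\lesssim\|f\|_1+M$, (3.8) bounds $\|e_h\|$ by the right-hand side of (3.7). Lemma 3.2 and the last claim of Lemma 3.1 complete the proof. ∎

**Remark 3.1.** For $u\in C^2(\overline\Omega)$, Taylor's theorem turns (3.7) into a second-order estimate for $\|I_hu-u_h\|$ in every dimension. The theorem concerns $L^2$ errors, convex domains and smooth scalar coefficients. We make no claim about the maximum norm or about discontinuous coefficients.

Implementations often use point values of $a$ and $f$. Let $m_\sigma=(x_K+y_\sigma)/2$.

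**Theorem 3.2.** *Theorem 3.1 remains true under either or both of the following changes.*

1. *The means $a_\sigma$ are replaced by numbers $\hat a_\sigma\gtrsim1$ with $|\hat a_\sigma-a(m_\sigma)|\lesssim h^2$ on interior faces and $|\hat a_\sigma-a_\sigma|\lesssim h$ on boundary faces.*
2. *For $f\in C^2(\overline\Omega)$, the load $(f,\phi)$ is replaced by $(I_hf,\phi)$, and $\|f\|_1$ by $\|f\|_{C^2(\overline\Omega)}$.*

*Proof.* In case 1, the form $C_h(v,\phi)$ in (3.3) gains the term

$$
P_h(v,\phi)=\sum_\sigma|\sigma|(\hat a_\sigma-a_\sigma)\,\ell_\sigma^{-1}\delta_\sigma v\,\delta_\sigma\phi .
$$

By (2.2) and (3.2), it is $O\big(h(\|v\|_2+|v|_{2,h})|\phi|_{1,h}\big)$. So Lemma 3.2 and (3.6) persist, and only $P_h(\tilde u,I_h\tilde w)$ remains to be estimated.

Expand $a$ to first order and use (2.2) and (3.2). On boundary faces use $\ell_\sigma\le h$ and the trace theorem. With $\approx$ as in Lemma 3.3, this gives

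$$
P_h(\tilde u,I_h\tilde w)\approx\sum_\sigma\ell_\sigma\int_\sigma A(n_\sigma,n_\sigma,m_\sigma-x),\qquad A=\operatorname{sym}(\nabla\tilde u\otimes\nabla\tilde w)\otimes\nabla a .
$$

Define

$$
\Phi(\alpha,\beta,\gamma)=A(\alpha,\beta,\gamma)+A(\alpha,\gamma,\beta)-A(\beta,\gamma,\alpha).
$$

Then $\Phi$ is symmetric in its last two arguments, $\Phi(n,n,\xi)=A(n,n,\xi)$, and $\|\Phi\|_{W^{1,1}}\lesssim M\|w\|_2$. By (2.1),

$$
2\ell_\sigma\Phi(n_\sigma,n_\sigma,m_\sigma-x)=\Phi(n_\sigma,y_\sigma-x,y_\sigma-x)-\Phi(n_\sigma,x_K-x,x_K-x).
$$

Collecting terms cell by cell and applying the divergence theorem, we get

$$
P_h(\tilde u,I_h\tilde w)\approx-\frac12\sum_K\int_{\partial K}\Phi(n,X,X)\approx-\sum_{i=1}^d\int_\Omega\Phi(\mathbf e_i,\mathbf e_i,\nabla\psi).
$$

One more integration by parts bounds this by $C\|\psi\|_{L^\infty}M\|w\|_2$.

For case 2, let $S$ and $S_h$ be the continuous and discrete solution operators for $u_D=0$. They are self-adjoint on $L^2(\Omega)$, and $\|S-S_h\|\lesssim h$ by Lemma 3.2. The discrete solution changes by $S_h(I_hf-f)$. For $g\in L^2(\Omega)$,

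$$
(S_h(I_hf-f),g)=(I_hf-f,S_hg)=-(\nabla\psi\cdot\nabla f,Sg)+O\big(h^2\|f\|_{C^2(\overline\Omega)}\|g\|\big).
$$

The first term on the right equals $(\psi,\operatorname{div}(Sg\,\nabla f))$, which has the required bound. ∎

Case 1 includes the harmonic mean of $a$ along $[x_K,x_L]$. On Voronoi meshes it also includes the usual harmonic mean of $a(x_K)$ and $a(x_L)$.

**Corollary 3.1.** *Let $\lambda_j$ be the $j$-th Dirichlet eigenvalue of $\mathcal L$, and let $\lambda_{j,h}$ be the $j$-th eigenvalue of $a_h$ with respect to $(\cdot,\cdot)$ on $V_h$. For small $h$,*

$$
|\lambda_j-\lambda_{j,h}|\le C_j\big(h^2+\|\psi\|_{L^\infty}\big).
$$

*Proof.* Let $\{g_i\}$ be an orthonormal basis of the eigenspace. Since the compact self-adjoint operators $S_h$ converge to $S$ in norm, [3, Theorem 7.3] gives

$$
|\lambda_j^{-1}-\lambda_{j,h}^{-1}|\le C_j\Big(\max_{i,k}|((S-S_h)g_i,g_k)|+\|S-S_h\|^2\Big).
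$$

With $v=Sg_i$ and $g_k\in H_0^1(\Omega)$,

$$
((S-S_h)g_i,g_k)=(v-X\cdot\nabla v-S_hg_i,\,g_k)-(\psi,\operatorname{div}(g_k\nabla v)).
$$

Apply (3.7) and $\|S-S_h\|\lesssim h$. ∎

### 3.3 A necessary and sufficient condition

We now show that the mesh potential is the true obstruction to second order. Let $a=1$. For $u\in C^4(\mathbb R^d)$, let $u_h$ solve (2.3) with $f=-\Delta u$ and $u_D=u$, and put $E_h(u)=\|I_hu-u_h\|$. Define

$$
\Theta_h=\|\psi\|+\sup_{0\ne w\in W}\frac{\big|\int_\Omega\nabla\psi\otimes\nabla w\big|}{\|w\|_2}.
$$

Integration by parts shows that $\|\psi\|\le\Theta_h\lesssim\|\psi\|+\|\psi\|_{\partial\Omega}$. Let $\mathcal Q$ be the finite set of monomials $x_jx_k$ and $x_j^3$.

**Theorem 3.3.** *On every admissible mesh,*

$$
E_h(u)\lesssim(h^2+\Theta_h)\|u\|_{C^4},\qquad\Theta_h\lesssim h^2+\max_{q\in\mathcal Q}E_h(q).
$$

*Hence a family of meshes gives $E_h(u)=O(h^2)$ for each $u\in C^4(\mathbb R^d)$ if and only if $\Theta_h=O(h^2)$.*

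*Proof.* Here $\tilde u=u$. Lemma 3.3 and (3.1) give, for all $w\in W$,

$$
(I_hu-u_h,\Delta w)=\int_\Omega\nabla\psi\cdot D^2u\,\nabla w+O\big(h^2\|u\|_{C^2}\|w\|_2\big). \tag{3.9}
$$

By the product rule,

$$
\int_\Omega\nabla\psi\cdot D^2u\,\nabla w=\sum_{j,k}\int_\Omega\partial_j\psi\,\partial_k(w\,\partial_{jk}u)-\int_\Omega w\,\nabla\psi\cdot\nabla\Delta u. \tag{3.10}
$$

The functions $w\,\partial_{jk}u$ belong to $W$. After an integration by parts in its last term, (3.10) is therefore $O(\Theta_h\|u\|_{C^4}\|w\|_2)$. Choosing $\Delta w=I_hu-u_h$ proves the first estimate.

For the converse, put $\varepsilon=h^2+\max_{q\in\mathcal Q}E_h(q)$. The matrix $\int_\Omega\nabla\psi\otimes\nabla w$ is symmetric, by density of $C_c^\infty(\Omega)$ in $H_0^1(\Omega)$. So (3.9) with $u=x_jx_k$ bounds the supremum in $\Theta_h$ by $C\varepsilon$.

Next take $u=x_j^3$, for which $\nabla\Delta u=6\mathbf e_j$. Then (3.9), (3.10) and the bound just proved give $|(\partial_j\psi,w)|\lesssim\varepsilon\|w\|_2$. In particular,

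$$
\|\nabla\psi\|_{-2}+\|D^2\psi\|_{-2}\lesssim\varepsilon .
$$

On a bounded Lipschitz domain, Nečas' inequalities state that $\|v\|_{-1}\lesssim\|v\|_{-2}+\|\nabla v\|_{-2}$, and that $\|v\|\lesssim\|\nabla v\|_{-1}$ if $v$ has mean zero; see [1, Section 2]. Applying the first to $\nabla\psi$ and the second to $\psi$ gives $\|\psi\|\lesssim\varepsilon$. ∎

## 4 Recovery-based a posteriori error estimation

We return to general $a$ and recover a smooth function from the cell values. Fix a degree $m\ge1$, on which constants may now depend, and a patch size $H$ with $h\le H\le h_0$. Gaining accuracy by averaging over patches wider than $h$ is a classical device [5, 14].

For $z\in\mathcal Z_H$, let $D_z$ be the union of the cells with $x_K\in B(z,7H)$. Let $q_z$ minimize

$$
\|I_hq-u_h\|_{D_z}^2=\sum_{K\subset D_z}|K|\,(q(x_K)-u_K)^2
$$

over polynomials $q$ of degree at most $m$. The recovered solution is $u_h^*=\sum_z\chi_zq_z$.

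**Theorem 4.1.** *There is a constant $N_0=N_0(\Omega,m)$ such that, for $H\ge N_0h$, each $q_z$ is unique. If $u\in H^{m+1}(\Omega)$, then*

$$
\sum_{j=0}^2H^j\|D^j(u-u_h^*)\|\lesssim\|u-X\cdot\nabla u-u_h\|+H^{m+1}\|u\|_{m+1}+h^2\|u\|_{m+1}.
$$

*Proof.* Up to null sets, $\Omega\cap B(z,6H)\subset D_z\subset\omega_z':=\Omega\cap B(z,9H)$. Inverse inequalities give $\|I_hq-q\|_{D_z}\lesssim(h/H)\|q\|_{D_z}$ for polynomials of degree at most $m$. For large $N_0$ it follows that $\|q\|_{D_z}\le2\|I_hq\|_{D_z}$, which proves uniqueness.

Let $\pi_z$ be a Bramble–Hilbert polynomial of degree $m$ for $u$ on $\omega_z'$. Since $I_hq_z$ is an orthogonal projection of $u_h$, we have $\|q_z-\pi_z\|_{D_z}\le2\|u_h-I_h\pi_z\|_{D_z}$. We split

$$
u_h-I_h\pi_z=(u_h-u+X\cdot\nabla u)+\big(u-\pi_z-X\cdot\nabla(u-\pi_z)\big)-T\pi_z .
$$

On $D_z$, the last two terms have norm $O\big((H^{m+1}+h^2)\|u\|_{H^{m+1}(\omega_z')}\big)$. Inverse inequalities for $q_z-\pi_z$ then bound $H^j\|D^j(u-q_z)\|_{\omega_z'}$ for $j\le2$. Summing in $u-u_h^*=\sum_z\chi_z(u-q_z)$ proves the estimate. ∎

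For $v\in H^2(\Omega)$ define

$$
\mathcal E_h(v)^2=\sum_\sigma\ell_\sigma\big\|\ell_\sigma^{-1}\delta_\sigma^Du_h-\partial_{n_\sigma}v\big\|_\sigma^2 .
$$

Thus $\mathcal E_h(u)$ is the error in the normal derivatives, and $\zeta_h=\mathcal E_h(u_h^*)$ is computable.

**Corollary 4.1.** *Assume $\|\psi\|_{L^\infty}\lesssim h^2$, $f\in H^1(\Omega)$ and $u\in H^{m+1}(\Omega)$. For small $h$, and with $C$ depending also on the data, the following hold.*

1. *If $m=1$ and $H=N_0h$, then $\|u-u_h^*\|+h\|\nabla(u-u_h^*)\|\le Ch^2$.*
2. *If $m\ge2$ and $H=h^{2/(m+1)}$, then*
$$
\|\nabla(u-u_h^*)\|+|\zeta_h-\mathcal E_h(u)|\le Ch^{2m/(m+1)}.
$$
*In particular, $\zeta_h/\mathcal E_h(u)\to1$ whenever $\mathcal E_h(u)\ge ch$ for some $c>0$.*

*Proof.* Combine Theorems 3.1 and 4.1. For the estimator, the triangle inequality and (2.2) give

$$
|\zeta_h-\mathcal E_h(u)|\lesssim\|\nabla(u-u_h^*)\|+h\|D^2(u-u_h^*)\|,
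$$

and $h\le H$. ∎

## 5 Examples

It remains to compute the mesh potential. The formulas below hold up to an additive constant.

### 5.1 Voronoi meshes

Take any finite set of points $x_K\in\overline\Omega$ and their Voronoi cells in $\Omega$. The mesh is admissible, $h$ is the covering radius of the points, and

$$
\psi(x)=\tfrac12\min_K|x-x_K|^2 .
$$

This function takes values in $[0,h^2/2]$, so the normalized potential satisfies $\|\psi\|_{L^\infty}\le h^2/2$. The scheme is therefore second-order accurate for every point set, with no separation or centroidal condition.

For a power diagram with weights $\mu_K$, the potential is $\frac12\min_K(|x-x_K|^2-\mu_K)$. Second order persists if the weights differ by $O(h^2)$.

### 5.2 Circumcentric meshes

Consider a face-to-face mesh in which each cell is inscribed in a sphere with centre $x_K\in\overline\Omega$ and radius $R_K$. Condition (2.1) is then the strict Delaunay condition, and $h=\max_KR_K$. On $K$,

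$$
\psi(x)=\tfrac12\big(|x-x_K|^2-R_K^2\big).
$$

Indeed, the expressions for two neighbours differ by an affine function that vanishes at the vertices of their common face. They therefore agree on that face. The values lie in $[-h^2/2,0]$, and again $\|\psi\|_{L^\infty}\le h^2/2$ after normalization.

On a simplex with vertices $z_i$ and barycentric coordinates $\lambda_i$, the formula becomes

$$
\psi=-\tfrac12\sum_{i<j}|z_i-z_j|^2\lambda_i\lambda_j ,
$$

the sum of edge bubbles mentioned in Section 1. This class contains all acute triangulations. It also contains all strictly Delaunay tetrahedral meshes whose circumcentres lie in $\overline\Omega$.

Potentials add under Cartesian products of meshes, so prismatic extrusions of the meshes above are covered as well.

### 5.3 Displaced cell points

It was noted in [7] that badly placed cell points can destroy superconvergence. Theorem 3.3 gives the exact loss. Let $a=1$ and $\Omega=(0,1)^d$, divided into cubes of side $s$ with centres $c_K$. Set

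$$
x_K=c_K+\tfrac14s^{1+\alpha}\mathbf e_1,\qquad0\le\alpha<1 .
$$

The mesh is admissible, $h$ is comparable to $s$, and on $K$

$$
\psi(x)=\tfrac12|x-c_K|^2-\tfrac14s^{1+\alpha}x_1 .
$$

For small $h$, both $\|\psi\|$ and $\|\psi\|_{L^\infty}$ are comparable to $h^{1+\alpha}$. By Theorem 3.3, so is $\max_{q\in\mathcal Q}E_h(q)$. Thus every order between one and two occurs on admissible meshes, and the term $\|\psi\|_{L^\infty}$ in (3.7) cannot be dropped.

## Declarations

**Data and code.** The examples are worked out analytically. No numerical experiments were performed.

## References

1. C. Amrouche, V. Girault, Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension, *Czechoslovak Math. J.* 44 (1994), 109–140.
2. F. Aurenhammer, A criterion for the affine equivalence of cell complexes in $\mathbb R^d$ and convex polyhedra in $\mathbb R^{d+1}$, *Discrete Comput. Geom.* 2 (1987), 49–64.
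3. I. Babuška, J. Osborn, Eigenvalue problems, in *Handbook of Numerical Analysis* II, North-Holland, 1991.
4. R. E. Bank, D. J. Rose, Some error estimates for the box method, *SIAM J. Numer. Anal.* 24 (1987), 777–787.
5. J. H. Bramble, A. H. Schatz, Higher order local accuracy by averaging in the finite element method, *Math. Comp.* 31 (1977), 94–111.
6. J. Droniou, Finite volume schemes for diffusion equations: introduction to and review of modern methods, *Math. Models Methods Appl. Sci.* 24 (2014), 1575–1619.
7. J. Droniou, N. Nataraj, Improved $L^2$ estimate for gradient schemes and super-convergence of the TPFA finite volume scheme, *IMA J. Numer. Anal.* 38 (2018), 1254–1293.
8. R. Eymard, T. Gallouët, R. Herbin, Finite volume methods, in *Handbook of Numerical Analysis* VII, North-Holland, 2000.
9. P. A. Forsyth, P. H. Sammon, Quadratic convergence for cell-centered grids, *Appl. Numer. Math.* 4 (1988), 377–394.
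10. T. Gallouët, R. Herbin, M. H. Vignal, Error estimates on the approximate finite volume solution of convection diffusion equations with general boundary conditions, *SIAM J. Numer. Anal.* 37 (2000), 1935–1972.
11. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
12. J. Guzmán, P. Potu, A framework for analysis of DEC approximations to Hodge–Laplacian problems using generalized Whitney forms, preprint, 2025.
13. W. Hackbusch, On first and second order box schemes, *Computing* 41 (1989), 277–296.
14. W. Hoffmann, A. H. Schatz, L. B. Wahlbin, G. Wittum, Asymptotically exact a posteriori estimators for the pointwise gradient error on each element in irregular meshes, Part 1, *Math. Comp.* 70 (2001), 897–909.
15. Y. Li, Recovery-based a posteriori error analysis for plate bending problems, arXiv:2104.01719, 2021.
16. P. Omnes, On the second-order convergence of a function reconstructed from finite volume approximations of the Laplace equation on Delaunay–Voronoi meshes, *ESAIM Math. Model. Numer. Anal.* 45 (2011), 627–650.
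17. E. Schulz, G. Tsogtgerel, Convergence of discrete exterior calculus approximations for Poisson problems, *Discrete Comput. Geom.* 63 (2020), 346–376.
18. A. Weiser, M. F. Wheeler, On convergence of block-centered finite differences for elliptic problems, *SIAM J. Numer. Anal.* 25 (1988), 351–375.
19. Z. Zhang, A. Naga, A new finite element gradient recovery method: superconvergence property, *SIAM J. Sci. Comput.* 26 (2005), 1192–1213.
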